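# The BCₙ Sutherland reductions of U(N) from one 2×2 identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Pusztai obtained the trigonometric $BC_n$ Sutherland Hamiltonian by three reductions of the Laplacian, on $U(2n)$, $U(2n+1)$ and $U(2n+2)$. We give a single elementary proof of all three results. It includes the admissible representations, the couplings, the additive constants and essential self-adjointness. One identity for $2\times2$ matrices gives both the potential and the radial measure. The extra dimensions in the two larger groups enter as particles frozen at $0$ and $\pi/2$.

## 1. Known results and what is new

Put
$$w(s,t)=\frac1{\sin^2(s-t)}+\frac1{\sin^2(s+t)}.$$
On the alcove $\mathcal A=\{0<q_1<\dots<q_n<\pi/2\}$, the $BC_n$ Sutherland Hamiltonian is
$$H_{a,b,c}=-\frac12\nabla^2+a(a+1)\sum_{i<j\le n}w(q_i,q_j)+\frac12\sum_{j\le n}\left(\frac{b^2-\frac14}{\sin^2q_j}+\frac{c^2-\frac14}{\cos^2q_j}\right).$$

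Fehér and Pusztai [1] derived it, for all non-negative integers $a,b,c$, by restricting the Laplacian of $U(N)$ to equivariant functions with values in a symmetric power. They found three schemes, called cases I, II and III. The holomorphic form of case I is due to Oblomkov [2], and the type $A$ prototype to Etingof, Frenkel and Kirillov [3].

The proof in [1] is the only one I know that covers all three cases. It starts from a reduction theorem for polar actions [4] and the generalized Cartan decomposition for two involutions. It then computes the inertia operator of the orbits, diagonalizes it in a basis adapted to the restricted roots, and quotes a trigonometric identity of Olshanetsky and Perelomov [5]. Finally it treats the three cases separately. The last substitutions in cases II and III are not written out.

**The contribution of this note is a simpler proof of the same theorem.** There are two simplifications.

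1. We compute $\|dF\|^2$ instead of $\Delta F$, and we use the ordinary matrix units. The calculation splits into $2\times2$ blocks, all governed by identity (3) below. The coefficients in that identity also give the Jacobian. No root decomposition, inertia operator or reduction theorem is needed.
2. We treat the extra dimensions as frozen particles, which obey the same identity. This merges the three cases. It also explains the shifted couplings of cases II and III as pair interactions with the frozen particles.

Beyond linear algebra and calculus on manifolds, we use only the completeness of the eigenfunctions of the Laplacian on a compact manifold.

Several ingredients have precedents. Solving the left and right momentum constraints is the method of classical reduction [6, 7]. The energy integral is used for quantum reduction in [8]. Particles fixed at mirrors appear in the classical foldings of [9]. The cosine–sine decomposition and its Jacobian are classical; see [10]. The determinant argument in Step 5 is the one behind the Berezin–Karpelevich formula [11]. We prove everything we use from these sources.

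## 2. The theorem

Fix $n\ge1$ and $d_1,d_2\in\{0,1\}$. Put $\ell=n+d_1+d_2$ and $N=\ell+n$. Cases I, II and III are $(d_1,d_2)=(0,0)$, $(1,0)$ and $(1,1)$. Let $\Delta$ be the Laplacian of $U(N)$ for the metric $-\operatorname{tr}(XY)$. The group
$$G=\big(U(\ell)\times U(n)\big)\times\big(U(n+d_1)\times U(n+d_2)\big)$$
acts on $U(N)$ by $y\mapsto gyh^{-1}$, where $g=\operatorname{diag}(g_1,g_2)$ and $h=\operatorname{diag}(h_1,h_2)$.

**Equivariant functions.** Let $V=S^M\mathbb C^\ell$ be the space of homogeneous polynomials of degree $M\ge0$ in $z_1,\dots,z_\ell$. The matrix unit $E_{ij}$ acts as $z_i\partial_{z_j}$. The monomials are orthogonal, with $\|z^p\|^2=\prod_i p_i!$. Fix integers $\alpha_1,\alpha_2,\beta_1,\beta_2$, and let $G$ act on $V$ by
$$\rho(g,h)=(\det g_1)^{\alpha_1}(\det g_2)^{\alpha_2}(\det h_1)^{-\beta_1}(\det h_2)^{-\beta_2}\,S^M(g_1).$$
A function $F:U(N)\to V$ is *equivariant* if
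$$F(gyh^{-1})=\rho(g,h)F(y).\tag{1}$$

**Moving and frozen indices.** Call the indices $1,\dots,n$ *moving*. They carry the coordinates $q_1,\dots,q_n$. The remaining indices up to $\ell$ are *frozen*:

- if $d_1=1$, the index $n+1$ is frozen of type $1$, and $q_{n+1}=0$;
- if $d_2=1$, the index $\ell$ is frozen of type $2$, and $q_\ell=\pi/2$.

Label the first $\ell$ rows of $y$ by $(i,1)$, $i\le\ell$, and the last $n$ rows by $(i,2)$, $i\le n$. For $\sigma=1,2$, label the columns on which $h_\sigma$ acts by $(i,\sigma)$, where $i$ is moving or frozen of type $\sigma$. Thus a moving index has two rows and two columns, and a frozen index has one of each.

Let $u(q)$ be the real orthogonal matrix that is block diagonal with respect to the index $i$, with block $1$ for frozen $i$ and block
$$r(q_i)=\begin{pmatrix}\cos q_i&\sin q_i\\-\sin q_i&\cos q_i\end{pmatrix}$$
for moving $i$.

**Parameters.** Put
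$$a=\beta_1+\beta_2-\alpha_1-\alpha_2,\qquad \gamma_\sigma=\beta_\sigma-\alpha_1,\qquad
b_\sigma=\begin{cases}|a-\gamma_\sigma|,&d_\sigma=0,\\ a+\gamma_\sigma+1,&d_\sigma=1.\end{cases}$$
Set $m_i=a$ for moving $i$, and $m_i=\gamma_\sigma$ for $i$ frozen of type $\sigma$. With $\kappa(x,y)=2xy+x+y$, define
$$C_0=\frac n2(\beta_1+\beta_2)^2+d_1\beta_1^2+d_2\beta_2^2+d_1d_2\,\kappa(\gamma_1,\gamma_2),$$
$$C=C_0-\frac12\sum_{k=0}^{n-1}(2k+d_1+d_2+1)^2,$$
$$J(q)=\prod_{i<j\le n}(\sin^2q_j-\sin^2q_i)\prod_{j\le n}(\sin q_j)^{d_1+\frac12}(\cos q_j)^{d_2+\frac12}.$$

**Theorem** (Fehér–Pusztai).

**(i)** *All $u(q)$ with $q\in\mathcal A$ have the same stabilizer $K\subset G$. One has $V^K\ne0$ if and only if all $m_i\ge0$ and $\sum_i m_i=M$. In that case $V^K$ is spanned by $v=z^m/\|z^m\|$.*

**(ii)** *Assume $V^K\neq0$. For smooth equivariant $F$, write $F(u(q))=f(q)v$. With Haar measure suitably normalized, $F\mapsto Jf$ extends to a unitary map from the equivariant $L^2$ functions onto $L^2(\mathcal A,dq)$. On smooth equivariant functions it transforms $-\Delta$ into*
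$$H_{a,b_1,b_2}+C.$$
*This operator is essentially self-adjoint on the image of the smooth equivariant functions.*

The integers $a,\gamma_1,\gamma_2$ can be prescribed independently. So the couplings obtained are exactly the triples $(a,b_1,b_2)$ of non-negative integers with $b_\sigma\ge a+1$ whenever $d_\sigma=1$. Section 4 restates the theorem in the parameters of [1].

## 3. Proof

### Step 1. Orbits and invariant vectors

Let $(P\ \ Q)$ be the last $n$ rows of $y\in U(N)$, split according to the two groups of columns. Then $PP^*+QQ^*=1$, and $G$ acts by
$$(P,Q)\mapsto(g_2Ph_1^{-1},\,g_2Qh_2^{-1}).$$
The eigenvalues of $PP^*$ are therefore invariant. They are $\sin^2q_1,\dots,\sin^2q_n$ for a unique $q\in\overline{\mathcal A}$.

Use $g_2$ to diagonalize $PP^*$. The rows of $P$ are then orthogonal, of lengths $\sin q_j$, and the rows of $Q$ are orthogonal, of lengths $\cos q_j$. Hence suitable $h_1,h_2$ turn the last $n$ rows of $y$ into those of $u(q)$. The first $\ell$ rows are an orthonormal basis of their orthogonal complement, so a suitable $g_1$ turns them into those of $u(q)$ as well. Thus each orbit contains exactly one $u(q)$ with $q\in\overline{\mathcal A}$.

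Suppose $(g,h)$ fixes $u=u(q)$, with $q\in\mathcal A$. Then $g_2$ commutes with $\operatorname{diag}(\sin^2q_j)$, so $g_2=\operatorname{diag}(t_1,\dots,t_n)$. The equations $Ph_1=g_2P$ and $Qh_2=g_2Q$ show that, for $j\le n$, row $(j,\sigma)$ of $h_\sigma$ is $t_j$ times the corresponding coordinate vector. Since $h_\sigma$ is unitary and has at most one other row, it is diagonal. Finally $g=uhu^{-1}$.

Hence $K\cong U(1)^\ell$ consists of the pairs of diagonal matrices with entry $t_i$ at every label $(i,\sigma)$. Such a pair multiplies the monomial $z^p$ by $\prod_i t_i^{\,p_i-m_i}$. This proves (i).

### Step 2. The 2×2 identity

Fix $u=u(q)$ with $q\in\mathcal A$. Let $\xi$ be a linear map from $T_uU(N)$ to $V$ or to $\mathbb C$, extended complex-linearly to all $N\times N$ matrices. Record it in two ways:
$$L_{\mu\nu}=\xi(E_{\mu\nu}u),\qquad R_{\mu\nu}=\xi(uE_{\mu\nu}).$$
Here $L$ is indexed by row labels and $R$ by column labels. Since $E_{\mu\nu}u=u\,(u^TE_{\mu\nu}u)$, we have $L=uRu^T$.

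For $i,j\le\ell$, form the $2\times2$ block $L^{ij}$ with entries $L^{ij}_{\sigma\tau}=L_{(i,\sigma),(j,\tau)}$, putting $0$ where a label does not exist. Define $R^{ij}$ in the same way. Then
$$L^{ij}=r(q_i)\,R^{ij}\,r(q_j)^T.\tag{2}$$
This includes the frozen indices. Indeed, for $i$ frozen of type $\sigma$, the matrix $u$ sends the basis vector $(i,\sigma)$ to $(i,1)$, and $r(q_i)$ likewise sends $e_\sigma$ to $e_1$.

Add and subtract the two diagonal entries of (2). Dropping the superscript $ij$, we obtain
$$\boxed{\,L_{11}\pm L_{22}=\cos(q_i\mp q_j)\,(R_{11}\pm R_{22})+\sin(q_i\mp q_j)\,(R_{21}\mp R_{12}).\,}\tag{3}$$
By the parallelogram law, the same combinations give the norm of the block:
$$2\|R^{ij}\|^2=\sum_\pm\Big(\|R_{11}\pm R_{22}\|^2+\|R_{21}\mp R_{12}\|^2\Big).\tag{4}$$

### Step 3. The energy density

Take $\xi=dF_u$, where $F$ is smooth and equivariant. An orthonormal basis of $\mathfrak u(N)$ and the matrix units are both orthonormal bases of $\mathbb C^{N\times N}$ for the form $\operatorname{tr}(X^*Y)$. Therefore
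$$\|dF_u\|^2=\sum_{i,j\le\ell}\|R^{ij}\|^2.$$
Differentiating (1) gives the diagonal entries of every block, wherever the labels exist:
$$L^{ij}_{11}=f\,(z_i\partial_{z_j}+\alpha_1\delta_{ij})v,\qquad L^{ij}_{22}=\alpha_2\delta_{ij}fv,\qquad R^{ij}_{\sigma\sigma}=\beta_\sigma\delta_{ij}fv.$$

*Blocks with $i\ne j$.* Here $L_{22}=R_{11}=R_{22}=0$, so (3) gives
$$R_{21}\mp R_{12}=\frac{f\,z_i\partial_{z_j}v}{\sin(q_i\mp q_j)}.$$
Since $\|z_i\partial_{z_j}v\|^2=m_j(m_i+1)$, formula (4) yields
$$\|R^{ij}\|^2+\|R^{ji}\|^2=\tfrac12\,\kappa(m_i,m_j)\,w(q_i,q_j)\,|f|^2.\tag{5}$$
This holds whether the indices are moving or frozen.

*Blocks with $i=j$.* A frozen index of type $\sigma$ contributes $\beta_\sigma^2|f|^2$. For a moving index $j$, put
$$A=a-\gamma_1=\beta_2-\alpha_2,\qquad B=a-\gamma_2=\beta_1-\alpha_2.$$
Then
$$R_{11}+R_{22}=(\beta_1+\beta_2)fv,\qquad R_{11}-R_{22}=(B-A)fv,\qquad L_{11}-L_{22}=(A+B)fv.$$
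The lower signs in (3) give $R_{21}+R_{12}=(A\cot q_j+B\tan q_j)fv$. Also $r'(t)=r(t)(E_{12}-E_{21})$, so $R_{12}-R_{21}=(\partial_{q_j}f)v$. By (4),
$$2\|R^{jj}\|^2=|\partial_{q_j}f|^2+\left((\beta_1+\beta_2)^2+\frac{A^2}{\sin^2q_j}+\frac{B^2}{\cos^2q_j}\right)|f|^2.\tag{6}$$

Now sum over all blocks. We have $\frac12\kappa(a,a)=a(a+1)$ and
$$w(t,0)=\frac2{\sin^2t},\qquad w(t,\tfrac\pi2)=\frac2{\cos^2t},\qquad w(0,\tfrac\pi2)=2.$$
For either value of $d_\sigma$,
$$(a-\gamma_\sigma)^2+2d_\sigma\,\kappa(a,\gamma_\sigma)=b_\sigma^2-d_\sigma^2.$$
Hence
$$\|dF_u\|^2=\tfrac12|\nabla f|^2+W|f|^2,\tag{7}$$
where
$$W=a(a+1)\sum_{i<j\le n}w(q_i,q_j)+\frac12\sum_{j\le n}\left(\frac{b_1^2-d_1^2}{\sin^2q_j}+\frac{b_2^2-d_2^2}{\cos^2q_j}\right)+C_0.\tag{8}$$

### Step 4. The measure

By Step 1, the map
$$\Psi:G/K\times\mathcal A\to U(N),\qquad ((g,h)K,\,q)\mapsto g\,u(q)\,h^{-1},$$
is injective. Give $G/K$ an invariant measure. The Jacobian of $\Psi$ then depends only on $q$. We compute it from the complexified transpose of $d\Psi$ at $(K,q)$.

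This transpose takes a scalar covector $\xi$, whose coordinates are the entries of $R$, to its values along $G$ and along $q$. Up to signs, the values along $G$ are the diagonal entries of all the blocks $L^{ij}$ and $R^{ij}$. The value along $q_j$ is $R^{jj}_{12}-R^{jj}_{21}$. Vanishing on the Lie algebra of $K$ means $\operatorname{tr}L^{ii}=\operatorname{tr}R^{ii}$ for every $i$. So we get coordinates on the cotangent space of $G/K\times\mathcal A$ by omitting the traces $\operatorname{tr}L^{ii}$.

In these coordinates the map splits over the ordered pairs $(i,j)$, and it returns the diagonal entries of $R^{ij}$ unchanged. Its determinant therefore depends only on how the remaining coordinates involve the off-diagonal entries of $R^{ij}$. We read this from (3):

| Pair $(i,j)$ | Remaining coordinates | Determinant, up to a nonzero constant |
|---|---|---|
| $i\ne j$, both moving | $L_{11}+L_{22},\ L_{11}-L_{22}$ | $\sin(q_i-q_j)\sin(q_i+q_j)$ |
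| $i=j$, moving | $L_{11}-L_{22},\ R_{12}-R_{21}$ | $\sin 2q_i$ |
| $i\ne j$, at least one frozen | $L_{11}$ | $\sin(q_i-q_j)$ |
| $i=j$, frozen | none | $1$ |

In the third line exactly one off-diagonal entry of $R^{ij}$ exists, and in the fourth none does. So each of these linear systems is square.

Since $\sin(s-t)\sin(s+t)=\sin^2s-\sin^2t$, the product of all the determinants is a nonzero constant times $J^2$. In particular, $\Psi$ is a diffeomorphism onto an open set. By Step 1, the complement of this set is a smooth image of $G/K\times\partial\mathcal A$, which has lower dimension, so the complement is null. Normalizing Haar measure, we obtain
$$\int_{U(N)}\varphi=\int_{\mathcal A}\varphi(u(q))\,J(q)^2\,dq\tag{9}$$
for every continuous $G$-invariant function $\varphi$.

### Step 5. The operator

By (9), $F\mapsto Jf$ is an isometry. Every $f\in C_c^\infty(\mathcal A)$ occurs: set $F(gu(q)h^{-1})=f(q)\rho(g,h)v$ on the image of $\Psi$ and extend by zero. So the isometry has dense range.

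The function $\|dF\|^2$ is $G$-invariant. Green's formula, (7) and (9) give
$$\int_{U(N)}\langle-\Delta F,F\rangle=\int_{\mathcal A}\Big(\tfrac12|\nabla f|^2+W|f|^2\Big)J^2\,dq.$$
Polarize this identity and test against $C_c^\infty(\mathcal A)$. It follows that $-\Delta$ acts on $f$ as $-\frac12J^{-2}\nabla\cdot(J^2\nabla f)+Wf$. Hence it acts on $Jf$ as
$$-\frac12\nabla^2+W+\frac{\nabla^2J}{2J}.\tag{10}$$

To compute the last term, write $J$ as a Vandermonde determinant:
$$J=\det\big(\phi_k(q_j)\big)_{0\le k<n,\ 1\le j\le n},\qquad \phi_k(t)=(\sin t)^{2k+d_1+\frac12}(\cos t)^{d_2+\frac12}.$$
Put
$$D=\frac{d^2}{dt^2}-\frac{d_1^2-\frac14}{\sin^2t}-\frac{d_2^2-\frac14}{\cos^2t}.$$
For $\phi=\sin^x t\,\cos^y t$, differentiation gives
$$\frac{\phi''}{\phi}=\frac{x(x-1)}{\sin^2t}+\frac{y(y-1)}{\cos^2t}-(x+y)^2.$$
Consequently
$$D\phi_k=-(2k+d_1+d_2+1)^2\phi_k+4k(k+d_1)\phi_{k-1}.$$
Applying $\sum_jD_{q_j}$ to the determinant amounts to applying $D$ to one row at a time and summing. The term with $\phi_{k-1}$ is absent for $k=0$ and produces a repeated row for $k>0$. Thus
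$$\frac{\nabla^2J}{J}=\sum_{j\le n}\left(\frac{d_1^2-\frac14}{\sin^2q_j}+\frac{d_2^2-\frac14}{\cos^2q_j}\right)-\sum_{k=0}^{n-1}(2k+d_1+d_2+1)^2.$$
Together with (8), this shows that (10) equals $H_{a,b_1,b_2}+C$.

Finally, the eigenspaces of $\Delta$ consist of smooth functions and span a dense subspace of $L^2(U(N),V)$. Averaging over $G$ is the orthogonal projection onto the equivariant functions, and it preserves each eigenspace. So the equivariant $L^2$ space has an orthonormal basis of smooth eigenfunctions. Our isometry is therefore densely defined and extends to a unitary map. A symmetric operator with an orthonormal basis of eigenvectors in its domain is essentially self-adjoint. This proves (ii). ∎

## 4. The statement in the parameters of Fehér and Pusztai

This section only changes notation. In [1] the representation is labelled by the degree $a_1=M$ and four integers $k_L^1,k_L^2,k_R^1,k_R^2$. Their representation $\rho^{(\ell)}_{(k,M\varpi_1)}$ is $\det^{k-e}\otimes S^M$, where $e=\lfloor M/\ell\rfloor$. Their matrix $e^{\mathbf q}$ is our $u(q)$, provided a frozen column of type $2$ is listed first in its group. In cases I and II,
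$$(\alpha_1,\alpha_2,\beta_1,\beta_2)=(k_L^1-e,\ k_L^2,\ -k_R^1,\ -k_R^2).$$

In case III they put the symmetric power on the right. Let $\epsilon=\operatorname{diag}(1_\ell,-1_n)$. The isometry $y\mapsto\epsilon y^{-1}\epsilon$ exchanges the two sides and fixes each $e^{\mathbf q}$. Conjugation by $\epsilon$ preserves both block subgroups and leaves the representation unchanged. So the same substitution applies with $L$ and $R$ exchanged.

**Case I.** Condition (i) says that $M=n\gamma$ with $\gamma\in\mathbb Z_{\ge0}$, and that $k_L^1+k_L^2+k_R^1+k_R^2=0$. Then
$$(a,b_1,b_2)=\big(\gamma,\ |k_L^1+k_R^1|,\ |k_L^2+k_R^1|\big),$$
$$C=\tfrac n2(k_L^1+k_L^2)^2-\tfrac16n(4n^2-1).$$

**Case II.** Write $(\gamma,\tilde\gamma)=(a,\gamma_1)$. Condition (i) says that $\gamma,\tilde\gamma\ge0$ and $M=n\gamma+\tilde\gamma$. The definitions of $\gamma,\tilde\gamma$ read
$$k_L^2+k_R^2=\tilde\gamma-\gamma,\qquad k_L^1+k_R^1=e-\tilde\gamma.$$
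The integer called $R$ in [1] is $e-\gamma$ here. We get
$$(a,b_1,b_2)=\big(\gamma,\ \gamma+\tilde\gamma+1,\ |\tilde\gamma-\gamma+k_R^1-k_R^2|\big),$$
$$C=\tfrac n2(k_R^1+k_R^2)^2+(k_R^1)^2-\tfrac13n(n+1)(2n+1).$$

**Case III.** Write $(\gamma,\tilde\gamma,\hat\gamma)=(a,\gamma_1,\gamma_2)$ and $k=k_L^1$. Condition (i) says that $\gamma,\tilde\gamma,\hat\gamma\ge0$ and $M=n\gamma+\tilde\gamma+\hat\gamma$. The definitions read
$$k_L^2=\tilde\gamma-\hat\gamma+k,\qquad k_R^1=e-\tilde\gamma-k,\qquad k_R^2=\hat\gamma-\gamma-k.$$
We get
$$(a,b_1,b_2)=(\gamma,\ \gamma+\tilde\gamma+1,\ \gamma+\hat\gamma+1),$$
$$C=\tfrac n2(2k+\tilde\gamma-\hat\gamma)^2+(\tilde\gamma+k)(\tilde\gamma+k+1)+(\hat\gamma-k)(\hat\gamma-k+1)-\tfrac16n(4n^2+12n+11).$$

These are Lemmas 4.1, 4.4 and 4.6 and Propositions 4.3, 4.5 and 4.7 of [1]. Part (ii) also gives, for these reductions, the Hilbert space and self-adjointness statements that [1] quotes from [4].
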